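\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcut}{\delta_\square}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\title{Sparse Graph Limits via Sampling at the Birthday Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Cohn, and Holden obtained graphons over $\sigma$-finite spaces as limits of stretched sparse graphs, complementing the $L^p$ theory, in which a graph is rescaled by its density. For dense graphs, convergence in the cut metric is equivalent to convergence of small random samples. Here we prove a sampling characterization that covers the dense, stretched, and rescaled theories at once. The sample is a \emph{crawl}, which draws endpoints of random edges and random neighbors of vertices it has already seen. Suppose the edges of a graph are given weight $h$, so that $h=1$ in the stretched theory and $h$ is the inverse density in the rescaled theory. From a crawl of $h^{1/2+\delta}$ vertices, or any diverging number if $h$ is bounded, we compute a graphon and an error estimate. We show that a sequence of graphs converges to a graphon $\W$ if and only if the computed graphons converge to $\W$ and the error estimates tend to zero. The graphs are arbitrary: we assume no random model, no regularity condition, and no bound on degrees or eigenvalues. We also show that $h^{1/2+o(1)}$ vertices are too few as $h\to\infty$, whatever the limit. Finally, we deduce that cut-continuous parameters of upper regular graphs can be estimated, and sparse quasirandomness can be tested, with $|V|^{1/2+\delta}$ queries.
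\end{abstract}

\section{Introduction}

The theory of dense graph limits connects the global structure of a graph with what can be seen in a sample. A sequence of dense graphs converges in the cut metric exactly when its small random induced subgraphs converge in law \citep{BCLSV}. Because of this equivalence, the limit of a very large network can be found by looking at a very small part of it, and so can every parameter that is continuous in the cut metric. This paper establishes a corresponding equivalence for sparse graphs and determines how large the sample must be.

There are two standard ways to obtain a nonzero graphon from a sparse graph. \citet{BR} and \citet{LP1,LP2} divide the adjacency matrix by the edge density $\rho$, and obtain possibly unbounded graphons over probability spaces. \citet{BCCH} leave the entries alone and enlarge the measure of the vertices. They obtain graphons over $\sigma$-finite spaces, which generate sparse exchangeable graphs. Both are cases of one construction: give each edge a weight $h\geq1$, which we call the \emph{height}, and give the vertices equal masses so that the total integral is one. The rescaled theory has $h=1/\rho$, the stretched theory has $h=1$, and intermediate heights combine the two.

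As \citet{BCCH} point out, in neither theory is metric convergence equivalent to convergence of subgraph densities. At height one, sampling still works. \citet{VR} and \citet{BCCV} showed that random induced subgraphs with a bounded expected number of edges determine the limit, and that for sequences with uniformly regular tails their convergence is equivalent to stretched convergence. \citet{BCCL} found a metric for this sampling topology in general. When the height diverges, the obstruction is more serious. Graphs converging to different limits can be regular of the same degree and have girth tending to infinity, so that all their bounded pieces look alike. The conjectures of \citet{BR} linking subgraph densities to graphon limits were refuted by \citet{SSTZ}. Estimators for sparse graphons, such as those of \citet{BCCG} and \citet{ALS}, assume a random model and read the entire graph, while \citet{AR} study graphs generated from a given graphon by a Markov chain. To our knowledge there has been no sampling characterization of rescaled convergence.

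We obtain one by letting the sample follow edges. A \emph{crawl} repeatedly draws either an endpoint of a uniformly random edge or a uniformly random neighbor of a vertex drawn earlier. It sees the degrees of the drawn vertices and the subgraph they induce. We construct a crawl of $k$ steps that returns a graphon $\wh\W$ and a number $\wh\eps$. Our main result, Theorem~\ref{thm:main}, says that if $k\to\infty$ and $k\geq h^{1/2+\delta}$ for some $\delta>0$, then for every sequence of graphs and every graphon $\W$,
\[
\text{the graphs converge to $\W$}
\quad\Longleftrightarrow\quad
\wh\W\to\W\text{ and }\wh\eps\to0\text{ in probability.}
\]
For bounded $h$, any diverging sample size is allowed, as in the classical theory. In the rescaled theory the sample has $\rho^{-1/2-\delta}$ vertices, however large the graph is. For comparison, about $\rho^{-1/2}$ uniformly chosen vertices are needed to see a single edge, and in a random graph they induce a forest until their number is of order $\rho^{-1}$. Theorem~\ref{thm:lower} shows that our hypothesis on $k$ is necessary at every graphon: not even a term $o(1)$ can take the place of $\delta$.

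The starting point of the proof is the birthday paradox. If we run about $\sqrt h$ random walks from each of two vertices, then an edge may join two of their endpoints, and this reveals a path between the vertices. The frequency of such paths gives access to high powers of the random walk operator, and a suitable combination of high powers approximates the operator itself.

The difficulty is that the cut metric ignores any vanishing fraction of the edges, whereas long walks do not. Those edges may form traps, such as cliques or other poorly expanding sets, of many different sizes. A typical walk of the required length may meet the traps many times, and the traps may produce almost all the observed paths. They must be removed, but the crawl is not told where they are, and removing some can uncover others.

We remove them by a continuous process. Call a walk \emph{crowded} if, whenever the birthday experiment finds it, the experiment is likely to find another path too. Each crowded walk erodes the weights of its edges at a rate proportional to the product of those weights. After a time that is a small power of $k$, almost no weight remains on crowded walks. For a convergent sequence, almost every crowded walk has a quarter of its edges in one small exceptional set, so the total erosion is at most about four times the size of that set. Finally, the eroded weight of an edge can be sampled locally at small average cost. We need these weights only along the few paths that the experiment finds, so the cost $\sqrt h$ is never multiplied by itself.

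Several ingredients come from the theory of sublinear algorithms. Collisions of random walks were introduced there by \citet{GR99,GR11}, and \citet{KKR} combined them with adjacency queries. For graphs made of expanding clusters with sparse boundaries, they lead to testers and clustering oracles \citep{CKKMP,GKLMS}, with noise-tolerant versions by \citet{KPS} and \citet{Peng} and an application to maximum cuts of expanders by \citet{PY}. \citet{KKW} use polynomials in the walk matrix that have only high powers and small coefficients, and our Lemma~\ref{lem:poly} plays the same role. These works rely on expansion within clusters and use the spectrum near $\pm1$. A graphon limit provides no such expansion, and it depends on eigenvalues of every size. Our exceptional set comes from Grothendieck's inequality, as in the work of \citet{ACHKRS}. The erosion process is a continuum version of random greedy matching. Its local simulation follows \citet{NO}, and our cost bound is an analogue of the theorem of \citet{YYI}; see also \citet{DMM}. The lower bound builds on the noisy parity model of \citet{Yoshida} and \citet{CKKMP}.

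Section~\ref{sec:results} contains the definitions and results, and the appendices contain the proofs. In Appendix~\ref{app:weights} we construct the erosion process. In Appendix~\ref{app:loss} we show that it removes little weight from a convergent sequence. In Appendix~\ref{app:estimator} we define the estimator, and in Appendix~\ref{app:equiv} we prove the equivalence and its consequences. The lower bound is proved in Appendix~\ref{app:lower}.

\begin{remark}
The recent preprint \emph{Sublinear time clustering: taming random walks in arbitrary noise} (arXiv:2612.37239) also concerns random walks in corrupted graphs. We have not seen its statements or proofs, and we claim no priority over it for the treatment of noise in clusterable graphs.
\end{remark}

\section{Definitions and Main Results}\label{sec:results}

Graphs are finite and simple and have at least one edge. The density of $G=(V,E)$ is $\rho(G)=2|E|/|V|^2$.

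\subsection{Graphons and Cut Metric}

We use the framework of \citet{BCCH}. A \emph{graphon} $\W$ consists of a $\sigma$-finite measure space $(S,\mu)$ and a symmetric integrable function $W\colon S\times S\to\R$. Its degree function and cut norm are
\[
D_W(x)=\int W(x,y)\,d\mu(y),\qquad
\|W\|_\square=\sup_{A,A'\subseteq S}\Big|\int_{A\times A'}W\,d\mu\,d\mu\Big|.
\]
To compute the cut distance $\dcut(\W_1,\W_2)$, one extends both graphons by zero to spaces of the same total measure and takes the infimum of $\|W_1-W_2\|_\square$ over all couplings of these spaces. This gives a pseudometric \citep[Proposition~6]{BCCH}.

A \emph{step graphon} with $q$ steps is one of the form $\sum_{i,j=1}^qU_{ij}\1_{A_i\times A_j}$, where the sets $A_i$ are disjoint and have finite measure. Step graphons are dense. For fixed $q$, a step graphon depends continuously, in the cut metric, on the values $U_{ij}$ and the measures of the steps.

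\begin{definition}
Let $G=(V,E)$ be a graph and let $h\geq1$. The \emph{graphon of $G$ at height $h$}, denoted by $\W^{G,h}$, is the function $h\1_{uv\in E}$ on $V\times V$, where each vertex has measure $(2|E|h)^{-1/2}$.
\end{definition}

This graphon has integral one. Convergence of $\W^{G_n,1}$ is convergence in the stretched cut metric, and convergence of $\W^{G_n,1/\rho(G_n)}$ is convergence in the rescaled cut metric.

A set of graphons is \emph{totally bounded} if for each $\eps>0$ it is covered by finitely many $\dcut$-balls of radius $\eps$. Every convergent sequence is totally bounded. So are sequences of graphs with uniformly regular tails at height $1$ \citep[Theorem~15]{BCCH}, and uniformly upper regular sequences at height $1/\rho$ \citep[Appendix~C]{LP1}, which include the $L^p$ upper regular sequences for $p>1$.

\subsection{Crawls and Graph Convergence}

\begin{definition}
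A \emph{crawl of size $k$} is a randomized procedure that is given $h$ and $|E|$ and makes at most $k$ steps in an otherwise unknown graph $G$. In each step it chooses to draw either
\begin{itemize}
\item[(i)] a uniformly random endpoint of a uniformly random edge, or
\item[(ii)] a uniformly random neighbor of a previously drawn vertex of its choice.
\end{itemize}
It then learns the degree of the new vertex, and which of the earlier vertices are equal or adjacent to it.
\end{definition}

The following theorem is our main result. The crawl in it depends only on $k$ and $h$. In particular, it is given neither $\delta$ nor any information about the limit or the rate of convergence.

\begin{theorem}\label{thm:main}
For each $k$ and $h$ there is a crawl of size $k$, returning a graphon $\wh\W$ and a number $\wh\eps\in(0,1]$, for which the following holds. Let $(G_n)$ be any sequence of graphs, let $h_n\geq1$, and put $\W_n=\W^{G_n,h_n}$. Suppose that for some $\delta>0$,
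\begin{equation}\label{eq:budget}
k_n\to\infty\qquad\text{and}\qquad k_n\geq h_n^{1/2+\delta},
\end{equation}
and let $(\wh\W_n,\wh\eps_n)$ be the output of the crawl of size $k_n$ on $(G_n,h_n)$.
\begin{itemize}
\item[(i)] If $\{\W_n\}$ is totally bounded, then $\dcut(\wh\W_n,\W_n)+\wh\eps_n\to0$ in probability.
\item[(ii)] For every graphon $\W$, we have $\dcut(\W_n,\W)\to0$ if and only if $\dcut(\wh\W_n,\W)+\wh\eps_n\to0$ in probability.
\end{itemize}
\end{theorem}

The theorem is proved in Appendix~\ref{app:equiv}. For every graph, we show that with high probability $\wh\W$ is a noisy sample from a moderately bounded kernel within cut distance $4\wh\eps$ of the graph. For totally bounded sequences we show that $\wh\eps\to0$, and (i) then follows from the dense sampling lemma. For the converse in (ii), we show that convergence of the samples forces the graphs to be totally bounded.

The size of a crawl counts vertices, as is usual for graph limits. In query complexity one is also charged for each pair whose adjacency is examined. The next result needs no such examinations.

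\begin{proposition}\label{prop:list}
Suppose the crawl is also given $|V|$, and replace $h_n$ by $|V(G_n)|$ in \eqref{eq:budget}. Then Theorem~\ref{thm:main} holds for a crawl that uses only the degrees of the drawn vertices and the equalities among them.
\end{proposition}

\begin{remark}
For graphs without isolated vertices, a step of type (i) can be simulated exactly with an expected $O(\sqrt{|V|})$ uniform vertex, degree, and neighbor queries \citep{ENT}. The crawl in Proposition~\ref{prop:list} makes only $o(k/\sqrt{|V|})$ such steps. It therefore runs in the usual adjacency list model with an expected $O(k)$ queries.
\end{remark}

\subsection{Optimality of the Sample Size}

Every limit of graphons $\W^{G_n,h_n}$ is non-negative and has integral one. At each such graphon, condition \eqref{eq:budget} cannot be weakened.

\begin{theorem}\label{thm:lower}
Let $\W^0$ be a non-negative graphon with integral one. There is a graphon $\W^1$ with $\dcut(\W^0,\W^1)>0$ such that whenever $h_n\to\infty$ and $k_n\leq h_n^{1/2+o(1)}$, there are random graphs $G_n^0$ and $G_n^1$ with the following properties:
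\begin{itemize}
\item[(i)] $\dcut(\W^{G_n^i,h_n},\W^i)\to0$ in probability for $i=0,1$.
\item[(ii)] For any crawls of sizes $k_n$, the total variation distance between the laws of their outputs on $G_n^0$ and on $G_n^1$ tends to zero.
\end{itemize}
If $\W^0$ is defined over a probability space, we can also arrange that $h_n\rho(G_n^i)\to1$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Together, Theorems~\ref{thm:main} and~\ref{thm:lower} settle the sample size. If $h_n\to\infty$, then crawls of sizes $k_n$ can recover the limit of every convergent sequence at heights $h_n$ if and only if
\[
\liminf_{n\to\infty}\frac{\log k_n}{\log h_n}>\frac12.
\]

\subsection{Estimation and Testing}

As in the dense theory, the equivalence has consequences for individual graphs.

\begin{corollary}\label{cor:test}
Let $\delta,\eps>0$.
\begin{itemize}
\item[(i)] Let $\mathcal G$ be a set of pairs $(G,h)$ whose graphons form a totally bounded set, and let $f\colon\mathcal G\to\R$ be uniformly continuous for $\dcut$. There is a constant $C$ such that on every $(G,h)\in\mathcal G$, a crawl of size $\lceil Ch^{1/2+\delta}\rceil$ finds $f(G,h)$ to within $\eps$ with probability at least $1-\eps$.
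\item[(ii)] For every graphon $\W$ there are $C,\eps'>0$ such that a crawl of size $\lceil Ch^{1/2+\delta}\rceil$ distinguishes the case $\dcut(\W^{G,h},\W)\leq\eps'$ from the case $\dcut(\W^{G,h},\W)\geq\eps$ with probability at least $1-\eps$.
\end{itemize}
Both statements hold for the crawls of Proposition~\ref{prop:list}, with size $\lceil C|V|^{1/2+\delta}\rceil$.
\end{corollary}

For example, the fraction of edges in a maximum cut is $2$-Lipschitz for $\dcut$, so (i) applies to it. In the rescaled theory the limit graphon also determines the limiting quotients, ground state energies, and free energies \citep{LP2}. Part (ii) places no restriction on $G$. With $h=1/\rho$ and $\W$ the constant graphon on a probability space, it is a test for sparse quasirandomness.

\begin{remark}
We have not optimized constants, and the estimator is not practical as it stands. Our crawl is adaptive. We do not know whether one long random walk, or any other non-adaptive scheme, attains the exponent $1/2$.
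\end{remark}

\appendix

\section{Bridges and the Erosion of Edge Weights}\label{app:weights}

In this appendix we define the birthday experiment and the erosion process. Its lemmas hold for every graph.

Fix $G=(V,E)$, $h$, and $k$. We discard isolated vertices, since they affect neither the crawl nor the cut metric. Write $W$, $\mu$, and $D$ for the function, the measure, and the degree function of $\W^{G,h}$. A crawl knows $D(v)=\deg(v)\sqrt{h/(2|E|)}$ at each vertex it has drawn. Put
\[
\pi(v)=D(v)\mu(v)=\frac{\deg(v)}{2|E|},\qquad K(u,v)=\frac{W(u,v)}{D(u)D(v)}.
\]
A step of type (i) draws a vertex from $\pi$. We regard kernels such as $K$ as integral operators on $L^2(\pi)$, and their products, traces, and norms refer to $\pi$. Thus $K$ is the random walk operator, and $K\,d\pi\,d\pi=W\,d\mu\,d\mu$.

Our parameters are
\begin{equation}\label{eq:param}
\begin{gathered}
\lambda=\big\lfloor(k/\sqrt h)^{1/100}\big\rfloor,\qquad s=\lceil\sqrt h\rceil,\qquad T=\lambda^8,\qquad B=Ts^2,\\
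N=\lfloor\log_3\lambda\rfloor,\qquad R=\lfloor N^{1/4}\rfloor.
\end{gathered}
\end{equation}
Under \eqref{eq:budget} we have $k/\sqrt h\geq k^{2\delta/(1+2\delta)}$ and $h\leq k^2$, and hence
\begin{equation}\label{eq:growth}
\lambda\to\infty\qquad\text{and}\qquad\log B=O(\log\lambda).
\end{equation}
The construction also depends on a \emph{level} $r\in\{1,\dots,R\}$. Let $L=2\ell+1$ be the largest odd integer not exceeding $N/(4r^3)$. We assume throughout that $\lambda$ exceeds a large absolute constant, so that in particular $L\geq9$ at every level.

Let $P$ be the law of the stationary random walk $\gamma=(\gamma_0,\dots,\gamma_L)$, and let $e_i(\gamma)$ be its $i$th edge. Each $e_i(\gamma)$ is uniform in $E$. For a function $w$ on $E$, we write $w(\gamma)=\prod_{i=1}^Lw(e_i(\gamma))$, and we use the same notation for products over any list of edges. Define $w_0(e)=1$ if both endpoints of $e$ satisfy $D\geq1/\lambda$, and $w_0(e)=0$ otherwise. On edges with $w_0=1$ we have $K\leq h\lambda^2\leq B$.

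A \emph{trial} between vertices $u$ and $v$ runs $s$ independent random walks of length $\ell$ from $u$ and $s$ from $v$. Each of the $s^2$ pairs of walks, with endpoints $x$ and $y$ say, is independently declared \emph{linked} with probability $\min(1,K(x,y)/B)$. A linked pair, joined by the edge $xy$, is a walk of length $L$ from $u$ to $v$, which we call a \emph{bridge}. The trial \emph{returns} $\gamma$ if exactly one pair is linked and its bridge is $\gamma$. A trial takes at most $sL$ steps.

For a walk $\gamma$, consider a trial between $\gamma_0$ and $\gamma_L$ in which the first walks on the two sides are set to $(\gamma_0,\dots,\gamma_\ell)$ and $(\gamma_L,\dots,\gamma_{\ell+1})$. Let $\beta(\gamma)$ be the probability that some pair other than this one is linked. This measures how crowded $\gamma$ is. Given $\gamma$, a crawl can toss a coin with heads probability $\beta(\gamma)$ in at most $sL$ steps.

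\begin{lemma}\label{lem:trial}
If $\gamma$ is a walk of length $L$ from $u$ to $v$, then a trial between $u$ and $v$ returns $\gamma$ with probability at most
\[
\frac{P(\gamma)(1-\beta(\gamma))}{T\pi(u)\pi(v)}.
\]
Equality holds if $w_0(\gamma)=1$.
\end{lemma}

\begin{proof}
Let $p_u$ and $p_v$ be the probabilities that walks from $u$ and $v$ follow the two halves of $\gamma$, and let $xy$ be the middle edge. By symmetry among the pairs, the probability in question is $s^2p_up_v\min(1,K(x,y)/B)(1-\beta(\gamma))$. By reversibility, $P(\gamma)=\pi(u)\pi(v)p_up_vK(x,y)$. Now use $s^2/B=1/T$.
\end{proof}

We define the eroded weights through the procedure that samples them. Let $\mathbf e$ be a finite list of edges, with repetitions allowed, and let $t\geq0$. For a walk $\gamma$, let $\gamma^{-i}$ be the list of its edges with the $i$th entry omitted. The \emph{test of $\mathbf e$ with horizon $t$} is the following recursive procedure.
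\begin{enumerate}
\item If $w_0(\mathbf e)=0$, fail. Otherwise give each entry of $\mathbf e$ an independent Poisson clock of rate $L$, and process the rings in $(0,t)$ in increasing order.
\item When the clock of an entry $e$ rings at time $t'$, choose $i$ uniformly from $\{1,\dots,L\}$, sample $\gamma$ from $P$ conditioned on $e_i(\gamma)=e$, and toss a coin with heads probability $\beta(\gamma)$. On heads, test $\gamma^{-i}$ with horizon $t'$, using fresh randomness. If that test passes, stop and fail.
\item If no ring causes failure, pass.
\end{enumerate}
To sample $\gamma$ in the second step, orient $e$ at random and run random walks from its two ends. Thus a ring costs at most $2sL$ steps, apart from the recursive test. Even without early stopping, the expected number of rings at recursion depth $j$ is at most $|\mathbf e|(L^2t)^j/j!$, because the times decrease. Hence the test terminates almost surely and has finite expected cost. Let $w_t(e)$ be the probability that the test of the single edge $e$ with horizon $t$ passes.

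\begin{lemma}\label{lem:erosion}
The weights $w_t(e)$ are non-increasing in $t$ and have the following properties.
\begin{itemize}
\item[(i)] For $Z\subseteq E$, let $n_Z(\gamma)=|\{i:e_i(\gamma)\in Z\}|$. Then
\[
\frac d{dt}\,\frac1{|E|}\sum_{e\in Z}w_t(e)=-\sum_\gamma n_Z(\gamma)P(\gamma)\beta(\gamma)w_t(\gamma).
\]
\item[(ii)] For $t>0$, we have $\sum_\gamma P(\gamma)\beta(\gamma)w_t(\gamma)\leq1/t$.
\item[(iii)] For $t\geq1$, the test of a uniformly random edge with horizon $t$ takes at most $4sL^4t^2$ steps in expectation.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $F$ of a walk and a position, write
\[
\mathsf S_e[F]=|E|\sum_\gamma\ \sum_{i:\,e_i(\gamma)=e}P(\gamma)\beta(\gamma)F(\gamma,i),
\]
so that $\mathsf S_e[1]\leq L$. The rings of an entry $e$ that would cause failure form a Poisson process. Its intensity $\kappa_t(e)$ at time $t$ is $\mathsf S_e$ applied to the probability that $\gamma^{-i}$ passes with horizon $t$. These processes are independent for different entries. It follows that a list $\mathbf e$ passes with probability $w_t(\mathbf e)$, and that
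\begin{equation}\label{eq:ode}
w_t(e)=w_0(e)\exp\Big(-\int_0^t\kappa_{t'}(e)\,dt'\Big),\qquad\kappa_t(e)=\mathsf S_e\big[w_t(\gamma^{-i})\big].
\end{equation}
So $w_t$ and $\kappa_t$ are continuously differentiable, and $\frac d{dt}w_t(e)=-\mathsf S_e[w_t(\gamma)]$. Summing over $e\in Z$ gives (i). Taking $Z=E$ shows that the sum in (ii) has integral at most $1/L$ over $t\geq0$. That sum is non-increasing in $t$, which gives (ii).

For (iii), let $c_t(\mathbf e)$ be the expected number of rings processed in the test of $\mathbf e$ with horizon $t$, including those in recursive tests. The test is still running at time $t'$ with probability $w_{t'}(\mathbf e)$, and a ring at that time uses fresh randomness. Therefore
\[
c_t(\mathbf e)=\int_0^tw_{t'}(\mathbf e)\sum_{e\in\mathbf e}g_{t'}(e)\,dt',\qquad\text{where}\quad g_t(e)=L+\mathsf S_e\big[c_t(\gamma^{-i})\big].
\]
Define an operator and a bilinear form on functions on $E$ by
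\[
(A_tf)(e)=\mathsf S_e\Big[w_t(\gamma^{-i})\sum_{j\neq i}f(e_j(\gamma))\Big],\qquad
\langle f,f'\rangle_t=\frac1{|E|}\sum_ew_t(e)f(e)f'(e).
\]
Differentiating the formulas for $g_t$ and $\kappa_t$ gives
\[
\frac d{dt}g_t=A_tg_t,\qquad\frac d{dt}\kappa_t=-A_t\kappa_t.
\]
Moreover $A_t1=(L-1)\kappa_t$, and $A_t$ is symmetric for the form, since
\[
\langle A_tf,f'\rangle_t=\sum_\gamma P(\gamma)\beta(\gamma)w_t(\gamma)\sum_{i\neq j}f'(e_i(\gamma))f(e_j(\gamma)).
\]
Hence
\[
\frac d{dt}\langle g_t,\kappa_t\rangle_t=\langle A_tg_t,\kappa_t\rangle_t-\langle g_t,A_t\kappa_t\rangle_t-\langle g_t,\kappa_t^2\rangle_t\leq0.
\]
Since $g_0=L$ and $\kappa_0\leq L$, we obtain $\langle g_t,\kappa_t\rangle_t\leq L^2$. It follows that
\[
\frac d{dt}\langle g_t,1\rangle_t=\langle g_t,A_t1\rangle_t-\langle g_t,\kappa_t\rangle_t=(L-2)\langle g_t,\kappa_t\rangle_t\leq L^3.
\]
The average of $c_t(e)$ over $E$ is therefore
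\[
\int_0^t\langle g_{t'},1\rangle_{t'}\,dt'\leq Lt+L^3t^2/2\leq2L^3t^2,
\]
and each ring costs at most $2sL$ steps.
\end{proof}

From now on, to \emph{test an edge} means to test it with horizon $\lambda^2$. We write
\[
w=w_{\lambda^2},\qquad M(u,v)=K(u,v)w(uv),\qquad\Delta_r=\|K-M\|_1=1-\frac1{|E|}\sum_ew(e),
\]
where $M=0$ on non-edges. We call $\Delta_r$ the \emph{loss} at level $r$.

\section{The Loss for Totally Bounded Sequences}\label{app:loss}

In this appendix we show that $\Delta_r\to0$ along every totally bounded sequence. The first lemma compares the loss with the size of any set of edges whose deletion leaves few large eigenvalues. The crawl does not need to know this set.

\begin{lemma}\label{lem:loss}
Let $Z\subseteq E$ contain all edges with $w_0=0$, let $K'$ be obtained from $K$ by setting it to zero on $Z$, and let $j=\lfloor L/4\rfloor$. Then
\[
\Delta_r\leq\frac{5|Z|}{|E|}+\frac{3L}\lambda\big(\tr (K')^{2j}\big)^{1/2}.
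\]
\end{lemma}

\begin{proof}
Call $\gamma$ \emph{clean} if $n_Z(\gamma)\leq j$. Every other walk has $L\leq4n_Z(\gamma)$. Applying Lemma~\ref{lem:erosion}(i) first to $E$ and then to $Z$, we get
\begin{equation}\label{eq:charge}
\Delta_r\leq\frac{|Z|}{|E|}+L\int_0^{\lambda^2}\sum_\gamma P(\gamma)\beta(\gamma)w_t(\gamma)\,dt
\leq\frac{5|Z|}{|E|}+L\lambda^2\sum_{\gamma\text{ clean}}P(\gamma)\beta(\gamma).
\end{equation}

Let $b(u,v)$ be the probability that a trial between $u$ and $v$ has a linked pair. Let $b'(u,y)$ be the probability that one of $s$ walks of length $\ell$ from $u$ is linked to a given walk ending at $y$. By the union bound,
\begin{equation}\label{eq:three}
\beta(\gamma)\leq b(\gamma_0,\gamma_L)+b'(\gamma_0,\gamma_{\ell+1})+b'(\gamma_L,\gamma_\ell).
\end{equation}
Since $\pi$ is stationary and $\|K\|_1=1$, both $b$ and $b'$ have integral at most $s^2/B=1/T$ with respect to $\pi\times\pi$. They take values in $[0,1]$, so their $L^2$ norms are at most $T^{-1/2}=\lambda^{-4}$.

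Each term in \eqref{eq:three} is a function of the two ends of a fixed segment of $\gamma$ with at least $\ell\geq2j$ edges. If $\gamma$ is clean, then at least $j$ positions of that segment lie outside $Z$. Consider the joint density of the two ends under $P$ restricted to clean walks. It is bounded pointwise by a sum of at most $2^L$ products of the operators $K'$ and $K-K'$, each having at least $j$ factors $K'$. Both operators are contractions, because their kernels lie between $0$ and $K$. By H\"older's inequality for Schatten norms, each product has Hilbert--Schmidt norm at most $(\tr(K')^{2j})^{1/2}$, and this norm is the $L^2$ norm of its kernel. The Cauchy--Schwarz inequality now gives
\[
\sum_{\gamma\text{ clean}}P(\gamma)\beta(\gamma)\leq3\cdot2^L\lambda^{-4}\big(\tr(K')^{2j}\big)^{1/2}.
\]
We substitute this into \eqref{eq:charge} and use $2^L\leq\lambda$.
\end{proof}

To control vertices of small degree, define for any graphon $\W$ and any $\theta>0$
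\[
\Psi_\theta(\W)=\int\min(|D_W|,\theta)\,d\mu.
\]
On a common space, $\|D_{W_1}-D_{W_2}\|_1\leq2\|W_1-W_2\|_\square$, so $\Psi_\theta$ is $2$-Lipschitz for $\dcut$. By dominated convergence, $\Psi_\theta(\W)\to0$ as $\theta\to0$, and by the Lipschitz bound this is uniform on totally bounded sets. Since $\pi(D<\theta)\leq\Psi_\theta(\W^{G,h})$, every totally bounded sequence with $\lambda\to\infty$ satisfies
\begin{equation}\label{eq:low}
\pi(D<1/\lambda)\to0.
\end{equation}

We will use couplings with step graphons in the following finite form. Suppose $\dcut(\W^{G,h},\U)<\eps$, where $\U$ has $q$ steps. Choose a coupling with cut norm less than $\eps$, and record for each point only its vertex and its step. Write $*$ for a point with no vertex and $0$ for a point in no step, and discard the points of type $(*,0)$. We obtain a finite measure $\bar\mu$ on a set $\Omega\subseteq(V\cup\{*\})\times\{0,\dots,q\}$. On $\Omega$, the function $W$ depends only on the first coordinates, $U$ depends only on the second, and
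\begin{equation}\label{eq:coupling}
\|W-U\|_{\square,\bar\mu}<\eps.
\end{equation}

We also need the factorization form of Grothendieck's inequality \citep[see][]{Pisier}. Suppose a real matrix $A$ satisfies $|\sum_{u,v}A_{uv}f(u)g(v)|\leq a$ whenever $|f|,|g|\leq1$. Then there are probability vectors $\nu_1,\nu_2$ such that for all $f$ and $g$,
\begin{equation}\label{eq:groth}
\Big|\sum_{u,v}A_{uv}f(u)g(v)\Big|\leq2a\|f\|_{L^2(\nu_1)}\|g\|_{L^2(\nu_2)}.
\end{equation}

\begin{lemma}\label{lem:smallloss}
If $\{\W_n\}$ is totally bounded and \eqref{eq:budget} holds, then $\Delta_r\to0$ as $n\to\infty$ for each fixed $r$.
\end{lemma}

\begin{proof}
For fixed $r$, the integer $j=\lfloor L/4\rfloor$ is eventually at least a positive constant times $\log\lambda$. By \eqref{eq:growth} there is a constant $\eta>0$ such that $B\eta^{2j-2}\leq1$ for all large $n$. Fix $\theta>0$ and put $\eps=\eta\theta/16$. By total boundedness there is a $q$ such that every $\W_n$ is at distance less than $\eps$ from a step graphon $\U$ with $q$ steps.

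In the coupling \eqref{eq:coupling}, set
\[
K_0(u,v)=\frac1{\pi(u)\pi(v)}\sum_{i,i'=1}^qU_{ii'}\,\bar\mu(u,i)\,\bar\mu(v,i').
\]
This kernel has rank at most $q$. The matrix $A_{uv}=(K-K_0)(u,v)\pi(u)\pi(v)$ satisfies the hypothesis of \eqref{eq:groth} with $a=4\eps$. With the resulting $\nu_1,\nu_2$, let
\[
S=\{v:\nu_1(v)+\nu_2(v)>2\pi(v)/\theta\}\cup\{v:D(v)<1/\lambda\},
\]
and let $Z$ be the set of edges meeting $S$. By \eqref{eq:low}, $\pi(S)\leq\theta+o(1)$, so $|Z|\leq3\theta|E|$ for large $n$.

On functions vanishing on $S$, the form of $K-K_0$ has norm at most $8\eps\cdot2/\theta=\eta$. Thus $K'$ is within operator norm $\eta$ of an operator of rank at most $q$, and so at most $q$ of its eigenvalues exceed $\eta$ in absolute value. All its eigenvalues lie in $[-1,1]$, and the sum of their squares is $\|K'\|_2^2\leq B\|K\|_1=B$. Hence
\[
\tr(K')^{2j}\leq q+B\eta^{2j-2}\leq q+1.
\]
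Lemma~\ref{lem:loss} gives $\limsup_n\Delta_r\leq15\theta$, and $\theta$ was arbitrary.
\end{proof}

\section{The Estimator}\label{app:estimator}

In this appendix we define the crawl in Theorem~\ref{thm:main} and establish properties that hold for every graph. We begin by approximating the identity function by high powers.

\begin{lemma}\label{lem:poly}
There is a polynomial $p(x)=\sum_{j=L}^{2N+1}a_jx^j$ with $\sum_j|a_j|\leq\lambda$ such that $|p(x)-x|\leq1/r$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Take $p(x)=x\sum_{i=L}^N\binom Nix^{2i}(1-x^2)^{N-i}$. The absolute values of its coefficients sum to at most $\sum_i\binom Ni2^{N-i}\leq3^N\leq\lambda$. We have $|p(x)-x|=|x|\Pr(\xi<L)$, where $\xi$ is binomial with parameters $N$ and $x^2$. This settles the case $|x|\leq1/r$. Otherwise $\E\xi\geq N/r^2\geq4rL$, and Chebyshev's inequality gives $\Pr(\xi<L)\leq4/\E\xi\leq1/r$.
\end{proof}

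\begin{lemma}\label{lem:kernel}
Given two drawn vertices $u$ and $v$, a crawl can generate a random variable $Y(u,v)$ with $|Y(u,v)|\leq\lambda^9$ whose mean $Q(u,v)$ is symmetric and satisfies
\[
\|Q-K\|_\square\leq\Delta_r+1/r+1/\lambda.
\]
If $u$ and $v$ are independent with law $\pi$, the expected number of steps is $O(sN^6\lambda^4)$.
\end{lemma}

\begin{proof}
For $L\leq j\leq2N+1$, define $Y_j(u,v)$ as follows. Run a random walk of length $j-L$ from $v$, ending at $v'$, and run a trial between $u$ and $v'$. If the trial returns a bridge, independently test each of the $j$ edges of the bridge and the walk, with multiplicity. Set $Y_j(u,v)=T$ if a bridge is returned and all the tests pass, and $Y_j(u,v)=0$ otherwise.

By Lemma~\ref{lem:trial}, the mean of $Y_j$ is the kernel $\wt MM^{j-L}$, where
\[
\wt M(u,v)=\frac1{\pi(u)\pi(v)}\sum_{\gamma:\,u\to v}P(\gamma)(1-\beta(\gamma))w(\gamma).
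\]
The same sum without the factor $1-\beta(\gamma)$ equals $M^L(u,v)$. Since $M$ is substochastic, Lemma~\ref{lem:erosion}(ii) gives
\[
\|M^j-\wt MM^{j-L}\|_1\leq\|M^L-\wt M\|_1=\sum_\gamma P(\gamma)\beta(\gamma)w(\gamma)\leq\lambda^{-2}.
\]
Put $Y(u,v)=\sum_ja_j(Y_j(u,v)+Y_j(v,u))/2$. Then $|Y|\leq\lambda T=\lambda^9$ and $\|Q-p(M)\|_1\leq1/\lambda$. The operator $M$ is a self-adjoint contraction, so $p(M)-M$ has operator norm at most $1/r$. On a probability space the operator norm bounds the cut norm. Together with $\|M-K\|_1=\Delta_r$, this proves the bound on $Q-K$.

Suppose $u$ and $v$ are independent with law $\pi$. Then so are $u$ and $v'$. By Lemma~\ref{lem:trial}, each walk $\gamma$ is returned with probability at most $P(\gamma)$. The edges of the walk from $v$ are uniform in $E$. Thus, in generating $Y_j$, the expected number of non-recursive tests of any given edge is at most $j/|E|$. By Lemma~\ref{lem:erosion}(iii), the expected cost of $Y_j$ is at most $j+sL+4jsL^4\lambda^4$. Summing over $j$ completes the proof.
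\end{proof}

The crawl in Theorem~\ref{thm:main} has two stages, which use independent randomness.
\begin{enumerate}
\item For each level $r\leq R$, test $\lambda$ independent uniformly random edges, and let $\wh\Delta_r$ be the fraction that fail. Let $\wh r$ be the largest level $r$ with $\wh\Delta_r\leq1/r$; the level $1$ always qualifies. Set $\wh\eps=1/\wh r$.
\item Put $m=\lambda^{40}$ and draw $X_1,\dots,X_m$ independently from $\pi$. For $a<b$, let $H_{ab}=H_{ba}=Y(X_a,X_b)$, generated at level $\wh r$ with fresh randomness, and let $H_{aa}=0$. Define $\wh\W$ on $\{1,\dots,m\}$ by
\[
\wh\mu(a)=\frac1{mD(X_a)},\qquad\wh W(a,b)=H_{ab}D(X_a)D(X_b).
\]
\end{enumerate}
Note that $\wh W(a,b)\wh\mu(a)\wh\mu(b)=H_{ab}/m^2$.

If $\lambda$ is below the absolute constant fixed earlier, or if the procedure is about to exceed $k$ steps, the crawl returns the zero graphon and $\wh\eps=1$. The expected number of steps of the two stages is $O(sN^6\lambda^{84})$, whereas $k\geq\lambda^{100}\sqrt h$. So the procedure is cut short with probability $o(1)$ as $\lambda\to\infty$, and we may analyze it without this cutoff.

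For an $m\times m$ matrix, $\|\cdot\|_\square$ refers to the uniform probability measure on the indices. We use the first sampling lemma of the dense theory \citep{AFKK,BCLSV}, in the form given by \citet[Lemma~10.6]{Lovasz}. If $F$ is a symmetric kernel on a probability space with $|F|\leq1$, and $\omega_1,\dots,\omega_m$ are independent samples, then with probability at least $1-4e^{-\sqrt m/10}$ the matrix $(F(\omega_a,\omega_b)\1_{a\neq b})$ has cut norm at most $\|F\|_\square+8m^{-1/4}$.

\begin{lemma}\label{lem:sample}
Each of the following holds with probability $1-o(1)$ as $\lambda\to\infty$, uniformly in $(G,h)$ and in the deterministic data appearing in the statement.
\begin{itemize}
\item[(i)] Every level $r$ with $\Delta_r\leq1/(2r)$ satisfies $\wh\eps\leq1/r$. Moreover, the kernel $Q$ at level $\wh r$ satisfies $\|Q-K\|_\square\leq4\wh\eps$.
\item[(ii)] Let $(\Omega,\bar\pi)$ be a finite probability space with a measure-preserving map to $(V,\pi)$, and realize the $X_a$ as the images of independent samples $\omega_a$ from $\bar\pi$. If $F$ is a symmetric kernel on $\Omega$ with $|F|\leq\lambda^9$, then
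\[
\big\|\big(H_{ab}-F(\omega_a,\omega_b)\big)_{a,b}\big\|_\square\leq\|K-F\|_{\square,\bar\pi}+5\wh\eps.
\]
\item[(iii)] For $A\subseteq V$ write $\wh A=\{a:X_a\in A\}$. If $A,A'\subseteq V$, then
\[
\Big|\int_{\wh A\times\wh A'}\wh W\,d\wh\mu\,d\wh\mu-\int_{A\times A'}W\,d\mu\,d\mu\Big|\leq5\wh\eps.
\]
\item[(iv)] $\sum_a|D_{\wh W}(a)-D(X_a)|\,\wh\mu(a)\leq9\wh\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
By Chebyshev's inequality, with probability at least $1-R^3/\lambda$ we have $|\wh\Delta_r-\Delta_r|\leq1/(2R)$ at all levels. This gives the first claim in (i) and the bound $\Delta_{\wh r}\leq2\wh\eps$. The second claim then follows from Lemma~\ref{lem:kernel}. We condition on an outcome of the first stage for which (i) holds. Since $\wh\eps\geq1/R$, any error of order $1/\lambda$ is at most $\wh\eps$ for large $\lambda$.

For (ii), apply the first sampling lemma to $(Q-F)/(2\lambda^9)$. It shows that the sampled matrix of $Q-F$ has cut norm at most $\|Q-F\|_\square+O(1/\lambda)$, and the diagonal contributes only $O(\lambda^9/m)$. Given the samples, the variables $H_{ab}-Q(X_a,X_b)$ for $a<b$ are independent and centered. By Hoeffding's inequality, their sum over the off-diagonal part of a given rectangle exceeds $m^2/\lambda$ in absolute value with probability at most $2\exp(-m^2/(4\lambda^{20}))$. There are $4^m$ rectangles and $m=\lambda^{40}$, so (ii) follows from the union bound.

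The first integral in (iii) is $m^{-2}\sum_{a\neq b}H_{ab}\1_A(X_a)\1_{A'}(X_b)$. Its mean is $(1-1/m)\int_{A\times A'}Q\,d\pi\,d\pi$. Its variance is $O(\lambda^{18}/m)$, because terms with disjoint indices are independent. This gives (iii).

The sum in (iv) equals $m^{-1}\sum_a|m^{-1}\sum_bH_{ab}-1|$. Replacing each row average by $\int Q(X_a,v)\,d\pi(v)$, and then replacing the average over $a$ by its expectation, causes an expected error $O(\lambda^9/\sqrt m)$. The rows of $K$ integrate to one, so the resulting quantity is at most $2\|Q-K\|_\square\leq8\wh\eps$. Markov's inequality completes the proof.
\end{proof}

\section{Equivalence of Sampling and Metric Convergence}\label{app:equiv}

In this appendix we prove Theorem~\ref{thm:main}, Proposition~\ref{prop:list}, and Corollary~\ref{cor:test}. We write $W_n$ for the function of $\W_n$, and we omit the index $n$ from the other objects attached to $G_n$.

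\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemmas~\ref{lem:smallloss} and~\ref{lem:sample}(i) show that $\wh\eps_n\to0$ in probability.

Fix $\eps>0$. After splitting the sequence into finitely many subsequences, we may assume that a single step graphon $\U$ satisfies $\dcut(\W_n,\U)<\eps$ for all $n$. Let its steps have measures $\alpha_1,\dots,\alpha_q$, and take the coupling $(\Omega,\bar\mu)$ from \eqref{eq:coupling}, with $D(*)=0$. Put $\Omega'=\{D\geq1/\lambda\}$ and $U'=U\1_{\Omega'\times\Omega'}$. Restriction to a product set does not increase the cut norm, so \eqref{eq:low} gives
\begin{equation}\label{eq:trunc}
\|W_n-U'\|_{\square,\bar\mu}\leq\eps+2\pi(D<1/\lambda)=\eps+o(1).
\end{equation}

Let $\bar\pi=D\bar\mu$, and let $F(\omega,\omega')=U'(\omega,\omega')/(D(\omega)D(\omega'))$ on the support of $\bar\pi$. Then $|F|\leq\lambda^2\|U\|_\infty\leq\lambda^9$ for large $n$, and $\|K-F\|_{\square,\bar\pi}\leq\eps+o(1)$ by \eqref{eq:trunc}. Define $\wh U(a,b)=U'(\omega_a,\omega_b)$ on $\{1,\dots,m\}$ with the measure $\wh\mu$. By Lemma~\ref{lem:sample}(ii), with probability $1-o(1)$,
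\[
\|\wh W-\wh U\|_{\square,\wh\mu}\leq\eps+5\wh\eps_n+o(1).
\]

Both $\wh U$ and $U'$ are step graphons with the values $U_{ij}$. The $i$th step $\Omega_i'$ of $U'$ has measure at most $\alpha_i$. The $i$th step of $\wh U$ has measure
\[
\frac1m\sum_a\frac{\1_{\Omega_i'}(\omega_a)}{D(\omega_a)},
\]
which has mean $\bar\mu(\Omega_i')$ and variance at most $\lambda\alpha_i/m$. So the cut distance between $\wh U$ and $U'$ tends to zero in probability. By the triangle inequality, $\dcut(\wh\W_n,\W_n)\leq3\eps$ with probability $1-o(1)$.
\end{proof}

For the converse it is enough that the crawl succeeds with probability bounded away from zero. The last step below is the weak regularity argument of \citet{FK}, with an energy of linear growth as in the work of \citet{Scott}.

\begin{lemma}\label{lem:converse}
Assume \eqref{eq:budget}. Let $\W$ be a graphon, let $\xi_n\to0$, and suppose that the events $\mathcal E_n=\{\dcut(\wh\W_n,\W)+\wh\eps_n\leq\xi_n\}$ satisfy $\liminf_n\Pr(\mathcal E_n)>0$. Then $\dcut(\W_n,\W)\to0$.
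\end{lemma}

\begin{proof}
Here $W$ denotes the function of $\W$. For large $n$, the event $\mathcal E_n$ meets any given event of probability $1-o(1)$. By Theorem~\ref{thm:main}(i), it therefore suffices to show that $\{\W_n\}$ is totally bounded. For the same reason, we may prove a deterministic inequality by evaluating it at an outcome in $\mathcal E_n$ for which finitely many conclusions of Lemma~\ref{lem:sample} hold.

First we control the vertices of small degree. Fix $\theta>0$. The fraction of indices $a$ with $D(X_a)<\theta$ is $\pi(D<\theta)+o(1)$ with probability $1-o(1)$. By Lemma~\ref{lem:sample}(iv), this fraction is at most
\[
\sum_a\min(D(X_a),\theta)\,\wh\mu(a)\leq\Psi_\theta(\wh\W_n)+9\wh\eps_n.
\]
Since $\Psi_\theta$ is Lipschitz, we conclude that
\begin{equation}\label{eq:tails}
\limsup_n\pi(D<\theta)\leq\Psi_\theta(\W).
\end{equation}

Next we rule out dense spots. Put $S_n=\{D\geq\theta\}$, so that $\mu(S_n)\leq1/\theta$. For a partition $\mathcal P$ of $S_n$, let $W_{n,\mathcal P}$ be obtained by averaging $W_n$ over products of parts and setting it to zero outside $S_n\times S_n$. We claim that for fixed $q$ and $C>0$,
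\begin{equation}\label{eq:upper}
\limsup_n\max_{|\mathcal P|\leq q}\int(W_{n,\mathcal P}-C)_+\leq\int(W-C)_+.
\end{equation}
Take a maximizing partition for each $n$. The integral on the left equals
\[
\sum_{A,A'\in\mathcal P}\Big(\int_{A\times A'}W_n-C\mu(A)\mu(A')\Big)_+.
\]
For $A\subseteq S_n$, the variable $\wh\mu(\wh A)$ has mean $\mu(A)$ and variance at most $1/(\theta^2m)$. Together with Lemma~\ref{lem:sample}(iii), this shows that at a suitable outcome in $\mathcal E_n$, the sum differs by $o(1)$ from the same sum formed with $\wh W$, $\wh\mu$, and the sets $\wh A$. Coupling $\wh\W_n$ with $\W$ bounds the latter sum by $q^2\dcut(\wh\W_n,\W)+\int(W-C)_+$. This proves \eqref{eq:upper}.

Now fix $\eps\in(0,1)$. Choose $\theta$ and $C$ such that the right sides of \eqref{eq:tails} and \eqref{eq:upper} are less than $\eps$, and put $q=4^{\lceil2C/(\eps\theta)^2\rceil+1}$. For large $n$, we have $\pi(D<\theta)\leq\eps$, and $\int(W_{n,\mathcal P}-C)_+\leq\eps$ whenever $|\mathcal P|\leq q$.

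Let $\phi(x)=x^2$ for $0\leq x\leq C$ and $\phi(x)=2Cx-C^2$ for $x\geq C$. Since $\phi''=2\cdot\1_{(0,C)}$, for $x,y\geq0$ we have
\begin{equation}\label{eq:convex}
\phi(y)-\phi(x)-\phi'(x)(y-x)\geq(y\wedge C-x\wedge C)^2.
\end{equation}
The energy $\int\phi(W_{n,\mathcal P})$ lies in $[0,2C]$. Start with the trivial partition of $S_n$. If $\|W_n\1_{S_n\times S_n}-W_{n,\mathcal P}\|_\square>3\eps$, refine $\mathcal P$ by two sets witnessing this. The refinement $\mathcal P'$ has at most four times as many parts and satisfies $\|W_{n,\mathcal P'}-W_{n,\mathcal P}\|_1>3\eps$. As long as $|\mathcal P'|\leq q$, the two truncations at $C$ are more than $\eps$ apart in $L^1$, and hence more than $\eps\theta$ apart in $L^2$.

Integrate \eqref{eq:convex} with $x=W_{n,\mathcal P}$ and $y=W_{n,\mathcal P'}$. The linear term vanishes, so the energy increases by more than $(\eps\theta)^2$. The process therefore stops at a partition with at most $q$ parts, and for this partition
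\[
\|W_n-W_{n,\mathcal P}\wedge C\|_\square\leq2\eps+3\eps+\eps.
\]
The step graphons with at most $q$ steps, values in $[0,C]$, and steps of total measure at most $1/\theta$ form a totally bounded set. Since $\eps$ was arbitrary, $\{\W_n\}$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A convergent sequence is totally bounded, so one implication follows from part (i). The other follows from Lemma~\ref{lem:converse}, with $\xi_n\to0$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
We make three changes to the construction.
\begin{itemize}
\item Replace $h$ by $|V|$ in \eqref{eq:param}.
\item Put $w_0(e)=1$ if both endpoints of $e$ satisfy $\pi\geq1/(\lambda|V|)$, and $w_0(e)=0$ otherwise.
\item In a trial, give the walks from $u$ length $\ell+1$. Link a pair with probability $\min(1,1/(B\pi(y)))$ if both walks end at the same vertex $y$, and never otherwise. The two halves of a walk $\gamma$ now meet at $\gamma_{\ell+1}$.
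\end{itemize}
The crawl then uses only degrees and equalities, and \eqref{eq:growth} still holds.

On an edge $xy$ with $w_0=1$ we have $K(x,y)\leq1/\pi(y)\leq B$. Lemma~\ref{lem:trial} holds because now $P(\gamma)=\pi(u)\pi(v)p_up_v/\pi(\gamma_{\ell+1})$. In \eqref{eq:three}, the last two terms become functions of $(\gamma_0,\gamma_{\ell+1})$ and $(\gamma_L,\gamma_{\ell+1})$. The corresponding segments still have at least $\ell$ edges. All three functions still have integral at most $1/T$, since two independent $\pi$-distributed endpoints are linked with probability at most $1/B$. So Lemma~\ref{lem:loss} holds.

In Lemma~\ref{lem:smallloss}, replace the set $\{D<1/\lambda\}$ by $\{\pi<1/(\lambda|V|)\}$, which has $\pi$-measure at most $1/\lambda$. The other proofs use trials and $w_0$ only through these lemmas and the bound of $sL$ steps per trial, so they are unchanged. The crawl makes $R\lambda+m\leq2\lambda^{40}$ steps of type (i).
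\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
For (i), choose $\xi>0$ such that $f$ varies by at most $\eps$ between members of $\mathcal G$ at distance at most $2\xi$. For some $C$, the crawl of the stated size satisfies $\Pr(\dcut(\wh\W,\W^{G,h})>\xi)\leq\eps$ throughout $\mathcal G$. Otherwise, counterexamples for $C=1,2,\dots$ would contradict Theorem~\ref{thm:main}(i). We return the value of $f$ at any member of $\mathcal G$ within distance $\xi$ of $\wh\W$.

For (ii), we accept if $\dcut(\wh\W,\W)+\wh\eps\leq\xi$. There are $\xi>0$ and $C_0$ such that for all $C\geq C_0$, every pair at distance at least $\eps$ from $\W$ is accepted with probability at most $\eps$. Otherwise, counterexamples with $\xi=1/n$ and $C\geq n$ would contradict Lemma~\ref{lem:converse}. Fix this $\xi$. In the same way, Theorem~\ref{thm:main}(ii) gives $C\geq C_0$ and $\eps'>0$ such that every pair within distance $\eps'$ is accepted with probability at least $1-\eps$. The same arguments apply to the crawls of Proposition~\ref{prop:list}.
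\end{proof}

\section{The Lower Bound}\label{app:lower}

In this appendix we prove Theorem~\ref{thm:lower}. We first treat two particular graphons and then take products. For $i=0,1$, let $\U_i$ be the graphon $U_i(y,z)=1+iyz/2$ on $\{-1,1\}$ with the uniform probability measure.

Fix $d\geq4$, and let $\Gamma$ be a uniformly random $d$-regular graph on $\{1,\dots,b\}$, where $b$ is even. Choose independent uniform signs $x_u$ for the vertices, and \emph{mark} each edge independently with probability $1/2$. In model $0$, give all edges independent uniform signs $\sigma_{uv}$. In model $1$, put $\sigma_{uv}=x_ux_v$ on marked edges and give the other edges independent uniform signs. In model $i$, let $\Gamma^i$ be the graph on $\{1,\dots,b\}\times\{-1,1\}$ in which $(u,y)$ and $(v,z)$ are adjacent if $uv\in E(\Gamma)$ and $yz=\sigma_{uv}$.

Part (ii) of the next lemma is a version of the noisy parity bound of \citet{CKKMP}. We give a short proof that yields total variation distance tending to zero.

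\begin{lemma}\label{lem:lifts}
Let $d\geq4$ be fixed and let $b\to\infty$.
\begin{itemize}
\item[(i)] With probability $1-o(1)$ we have $\dcut(\W^{\Gamma^i,2b/d},\U_i)\leq C/\sqrt d$, where $C$ is an absolute constant.
\item[(ii)] If $k\leq b^{1/2+o(1)}$, then the total variation distance between the outputs of a crawl of size $k$ on $\Gamma^0$ and on $\Gamma^1$ tends to zero, uniformly over crawls.
\end{itemize}
\end{lemma}

\begin{proof}
By the theorem of \citet{Friedman}, with probability $1-o(1)$ all adjacency eigenvalues of $\Gamma$ except the largest are at most $3\sqrt d$ in absolute value. Condition on such a graph and on the vertex signs. For an edge $uv$, we have $\Pr(\sigma_{uv}=yz)=U_i(yx_u,zx_v)/2$. Let $A$ and $A'$ be vertex sets of $\Gamma^i$. By the eigenvalue bound, the expected number of adjacent ordered pairs in $A\times A'$ is
\[
\frac d{2b}\sum_{(u,y)\in A}\ \sum_{(v,z)\in A'}U_i(yx_u,zx_v)+O(b\sqrt d).
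\]
The number itself is a sum of $bd/2$ independent variables with values in $[0,4]$. By Hoeffding's inequality and a union bound over the $16^b$ pairs of sets, with probability $1-o(1)$ all these numbers are within $O(b\sqrt d)$ of their means. Now divide by $2bd$. At height $2b/d$ each vertex has measure $1/(2b)$, and exactly half the vertices $(u,y)$ have $yx_u=1$. This proves (i).

For (ii), whenever the crawl draws $(u,y)$, we expose all edges of $\Gamma$ at $u$ and their signs. This determines everything the crawl sees, and it exposes at most $k'=kd$ edges. Fix $\Gamma$, the marks, and the random choices of the crawl. On any set of edges containing no cycle of marked edges, the signs are independent and uniform in both models. So every complete exploration that exposes no marked cycle has the same probability in both models. The total variation distance is therefore at most the probability, in model $0$, of exposing a marked cycle. In that model the exploration is independent of the marks.

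We may bound this probability in the configuration model, counting loops and double edges as cycles, because for fixed $d$ that model is simple with probability bounded away from zero \citep{Bollobas}. Expose the edges one at a time. Each exposure matches a half-edge at some vertex $u$ to a uniformly random free half-edge. For large $b$, it lands at any given vertex with probability at most $2/b$. Call an edge \emph{closing} if its ends were already connected by exposed edges. The expected number of closing edges is at most $2k'^2/b$, and the other exposed edges form a forest.

Put $\alpha=\log_d2$, and condition on the exploration before a given exposure. Each tree of the forest has at most $k'$ vertices and maximum degree at most $d$. Thus the expected number of vertices joined to a given vertex by marked forest edges is at most
\[
\sum_{0\leq j\leq\log_dk'}(d/2)^j+k'\,2^{-\log_dk'}\leq3k'^{\,1-\alpha}.
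\]
A vertex joined to $u$ by marked exposed edges is joined by marked forest edges either to $u$ or to an end of a closing edge. The new edge can complete a marked cycle only if it lands at such a vertex. Summing over the exposures, the probability of a marked cycle is at most
\[
k'\cdot\frac2b\cdot3k'^{\,1-\alpha}\Big(1+\frac{4k'^2}b\Big)\leq b^{-\alpha/2+o(1)}.\qedhere
\]
\end{proof}

We need two operations on graphons. For $c>0$, let $c\star\W$ have function $cW$ and measure $c^{-1/2}\mu$. This operation preserves $\dcut$, and $c\star\W^{G,h}=\W^{G,ch}$. The product $\W\otimes\U$ is the function $W(x,x')U(y,y')$ on the product space. Coupling the first factors identically and bounding the integral over the second factors for each $(x,x')$, we obtain
\begin{equation}\label{eq:tensor}
\dcut(\W\otimes\U,\W\otimes\U')\leq\|W\|_1\,\dcut(\U,\U').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
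The graphon $\W^0\otimes\U_0$ is at distance zero from $\W^0$. Put $\W^1=\W^0\otimes\U_1$. The function $\psi(x)=x/(1+x)$ on $[0,\infty)$ is Lipschitz and strictly concave, and it vanishes at zero. By strict concavity,
\[
\int\psi(W^1)=\int\frac{\psi(W^0/2)+\psi(3W^0/2)}2<\int\psi(W^0).
\]
Graphons at cut distance zero can be coupled to be arbitrarily close in $L^1$ \citep[Proposition~7]{BCCH}, so they give equal values to this integral. Hence $\dcut(\W^0,\W^1)>0$.

For each $d\geq4$ there are a graph $F$ and a height $h'$ with $\dcut(\W^{F,h'},\W^0)\leq1/d$. To see this, approximate $\W^0$ by a non-negative step graphon $\U$ with integral one on a space of finite measure $\Lambda$. Then $\Lambda^2\star\U$ is a graphon over a probability space. It is therefore a limit of graphons $\W^{F,1/\rho(F)}$ with $\rho(F)\to0$ \citep[Corollary~2.15]{LP1}, and we take $h'=1/(\Lambda^2\rho(F))$. If $\W^0$ is defined over a probability space, we take $\Lambda=1$.

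Keep $d$, $F$, and $h'$ fixed, and let $b_n$ be an even integer nearest to $dh_n/(2h')$. Construct $\Gamma^i$ with $b=b_n$, and let $G_n^i=F\times\Gamma^i$, where two pairs are adjacent if they are adjacent in both coordinates. Then
\[
\W^{G_n^i,h_n}=\W^{F,h'}\otimes\W^{\Gamma^i,h_n/h'},\qquad h_n/h'=(1+o(1))\,2b_n/d.
\]
Since $c\star\U_i\to\U_i$ as $c\to1$, Lemma~\ref{lem:lifts}(i) and \eqref{eq:tensor} show that with probability $1-o(1)$,
\[
\dcut(\W^{G_n^i,h_n},\W^i)\leq1/d+C/\sqrt d+o(1).
\]
When $\Lambda=1$ we also have $h_n\rho(G_n^i)\to1$.

The graphs $G_n^0$ and $G_n^1$ have the same deterministic number of edges. Each type of step in the product consists of independent steps of that type in the two factors. As $F$ is known, a crawl of $G_n^i$ can be simulated by a crawl of $\Gamma^i$ of the same size. We have $k_n\leq b_n^{1/2+o(1)}$, so by Lemma~\ref{lem:lifts}(ii) the total variation distance tends to zero, uniformly over crawls. Letting $d$ tend to infinity sufficiently slowly with $n$ completes the proof.
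\end{proof}

\end{document}
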